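\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}

\newtheorem*{Main}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Milnor and Tjurina numbers in every dimension]{Milnor and Tjurina numbers for $\Q$-Gorenstein smoothings in every dimension}
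\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wahl compared the Milnor number $\mu$ of a $\Q$-Gorenstein smoothing with the dimension $\tau$ of its smoothing component, when the smoothing comes from an invariant function on $\C^{n+1}$. We treat all $\Q$-Gorenstein smoothings of isolated singularities of dimension $n\geq 2$. Let $\mu_\kappa$ be the Milnor number twisted by the canonical character, and let $\alpha$ count the exact volume-preserving vector fields with no volume-preserving lift. We prove that $\mu_\kappa-\tau+\alpha$ is independent of the smoothing, non-negative, and zero in the quasi-homogeneous case. If the Gorenstein cover is a complete intersection, then $\alpha=0$ and vanishing characterizes quasi-homogeneity, so Wahl's theorem holds for all such covers. For general covers both of these assertions fail: $\tau-\mu$ is unbounded in each dimension $n\geq 3$, and the corrected difference can vanish without quasi-homogeneity.
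\end{abstract}
\maketitle

\section{Introduction}

An isolated complete intersection singularity of dimension $n\geq 2$ has a Milnor number $\mu$, the middle Betti number of its Milnor fibre, and a Tjurina number $\tau$, the dimension of its semi-universal base. One knows that $\mu\geq\tau$, and that equality singles out the quasi-homogeneous singularities. For hypersurfaces the criterion is K. Saito's \cite{saito}. In general the inequality is due to Looijenga and Steenbrink \cite{LS}, and the criterion to Greuel \cite{greuel}, Wahl \cite{w85} and Vosegaard \cite{vose}.

Wahl \cite{wahl} asked what survives for other singularities $(V,0)$. Now $\mu$ depends on a smoothing $\pi:(\cV,0)\to(\C,0)$, and $\tau$ means the dimension of the smoothing component containing $\pi$. For normal surfaces he showed that $\mu-\tau+\alpha$ depends only on $(V,0)$, where $\alpha$ counts the bivector fields which do not lift to $\cV$. He conjectured that for non-Gorenstein surfaces this number is at least $-1$, with equality exactly in the quasi-homogeneous case, and he proved the equality in that case. He also proved a theorem in all dimensions.

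To state it, call $\pi$ a \emph{$\Q$-Gorenstein smoothing} if it is the quotient of a smoothing $f:(\cW,0)\to(\C,0)$ of an isolated Gorenstein singularity $(W,0)$ by a finite group $G$, which acts freely off $0$ and fixes $f$. Thus $V=W/G$, and we call $W$ the \emph{cover}. Throughout, $n=\dim V\geq 2$. Consider the assertion
\begin{equation}\tag{$*$}
\begin{gathered}
\mu\geq\tau\ \text{ if $V$ is Gorenstein},\qquad \mu\geq\tau-(-1)^n\ \text{ if it is not},\\
\text{with equality if and only if $V$ is quasi-homogeneous.}
\end{gathered}
\end{equation}

\begin{theorem}[\cite{wahl}, Theorem 5.2]\label{old}
Assertion $(*)$ holds if $\cW=\C^{n+1}$.
\end{theorem}

(The arXiv version of \cite{wahl} has $\tau-1$ for every $n$. Its proof gives the sign above; see Example \ref{sign}.) The case of surfaces was recently settled by Park and Shin.

\begin{theorem}[\cite{PS}]
Assertion $(*)$ holds if $n=2$.
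\end{theorem}

They prove Wahl's conjecture for all $\Q$-Gorenstein surface singularities, and report that it fails for general normal surfaces.

Our aim is to remove the restrictions on both the cover and the dimension. Two invariants are needed. Choose a generator $\omega$ of $\omega_{\cW/\C}$ on which $G$ acts by a character $\kappa$. If $M$ is the Milnor fibre of $f$, put
$$\mu_\kappa=\dim H^n(M;\C)^\kappa,$$
the superscript denoting the isotypic part. This is $\mu$ when $V$ is Gorenstein. Next, call a vector field $\xi$ on $V$ \emph{exact} if the form $\iota_\xi\omega$ on $W-\{0\}$ is closed and has no periods. Let $\alpha$ be the dimension of the space of exact fields, modulo those which lift to fields on $\cV$ tangent to the fibres and preserving $\omega$. For $\Q$-Gorenstein smoothings of surfaces it is zero, as is Wahl's $\alpha$.

\begin{Main}[\ref{formula}, \ref{qh}, \ref{converse}]
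Consider any $\Q$-Gorenstein smoothing of an isolated singularity $(V,0)$ of dimension $n\geq 2$.
\begin{enumerate}
\item The number $\delta(V)=\mu_\kappa-\tau+\alpha$ depends only on $(V,0)$, and $\delta(V)\geq 0$.
\item If $(V,0)$ is quasi-homogeneous, then $\delta(V)=0$.
\item If $\delta(V)=0$, and the cover is a complete intersection or is not rational, then $(V,0)$ is quasi-homogeneous.
\end{enumerate}
\end{Main}

For $n\geq 3$ this applies to every smoothing of a $\Q$-Gorenstein singularity (\ref{auto}). We bound $\alpha$ by the cohomology of polyvector fields in (\ref{bound}). For threefolds, the bound shows that $\mu_\kappa-\tau+\alpha\geq 0$ remains true with $\alpha$ defined by bivector fields, just as Wahl defined it. The same argument gives $\alpha=0$ for complete intersection covers, and so extends Theorem \ref{old}.

\begin{theorem*}[\ref{ci}]
Assertion $(*)$ holds, in every dimension $n\geq2$, whenever the cover is a complete intersection.
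\end{theorem*}

This comes from a comparison of $H^n(M)$ and $T^1_W$ as $G$-modules, which does not require a free action (\ref{rep}).

One would like $(*)$ to hold for every cover, or at least part (3) of the Main Theorem to need no hypothesis. Section 6 disproves both.

\begin{theorem*}[\ref{large}, \ref{spinor}]\leavevmode
\begin{enumerate}
\item In each dimension $n\geq 3$, the difference $\tau-\mu$ takes arbitrarily large values on smoothings of quasi-homogeneous isolated Gorenstein singularities.
\item There is a smoothable isolated Gorenstein singularity of dimension $10$ which has $\delta=0$ and is not quasi-homogeneous.
\end{enumerate}
\end{theorem*}

We do not know the least dimension in which (2) can happen, nor whether it can happen with $\alpha=0$.

The study of $\mu-\tau$ through forms of degrees $n-1$ and $n$ goes back to \cite{greuel}, \cite{LS} and \cite{w85}. Reaching quasi-homogeneity through a non-nilpotent derivation is the method of \cite{w85} and \cite{vose}. For surfaces, Park and Shin express the defect as the multiplicity of $\kappa$ in a representation built from forms and residues, and split the case of equality into a divergence argument and a residue argument. Our module $D$ and Lemma \ref{nonnil} are the counterparts in dimension $n$.

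\section{Formulas for $\mu-\tau$}

Let $f:(\cW,0)\to(\C,0)$ be a smoothing of an isolated Gorenstein singularity $(W,0)$, and write $t$ for the coordinate on $\C$. A singularity is never a smooth point. Let $G$ be any finite group acting on $\cW$ and fixing $f$; freeness is assumed only when we speak of $V$. Put $U=W-\{0\}$ and $\cU=\cW-\{0\}$, and let $L$ be the link of $W$. Cohomology groups are taken in the limit over small neighbourhoods of $0$.

The map $f$ is a submersion on $\cU$, with bundles of relative forms $\Omega^p_f$. The modules
$$A^p=H^0(U,\Omega^p_U),\qquad \cA^p=H^0(\cU,\Omega^p_f)$$
are the reflexive hulls of the modules of K\"ahler forms, and $\cA^p/t\cA^p\subset A^p$ has finite colength. For $p=n$ both are free, generated by $\omega$, so every $n$-form lifts. Define $G$-modules
\begin{align*}
Q&=A^{n-1}/\text{image of }\cA^{n-1}, & C&=A^n/dA^{n-1},\\
Z&=\Ker(d:A^{n-1}\to A^n), & Z_0&=\Ker(Z\to H^{n-1}(U;\C)).
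\end{align*}
Let $Z_f\subset Z$ be the image of the closed elements of $\cA^{n-1}$. Contraction with $\omega$ identifies vector fields with $(n-1)$-forms, so
\begin{equation}\label{Q}
Q\cong\Coker(\Theta_{\cW/\C}\to\Theta_W)\otimes\kappa.
\end{equation}

Take a $G$-equivariant resolution $(X,E)\to(W,0)$, an isomorphism over $U$, where $E=\sum E_i$ has simple normal crossings. By van Straten and Steenbrink (\cite{SS}, Corollary 1.4), a closed holomorphic $(n-1)$-form on $U$ extends holomorphically to $X$. So there is a restriction map
$$r:Z\to P=\bigoplus_i H^0(E_i,K_{E_i}).$$
Since $H^1(X,K_X)=0$ by Grauert--Riemenschneider, the residue map from $\sum_i H^0(X,K_X+E_i)\subset A^n$ to $P$ is onto. Fix a $G$-equivariant linear section $\sigma$ of it.

\begin{lemma}\label{res}
For $\eta\in Z$, the following are equivalent:
\begin{enumerate}
\item $r(\eta)=0$;
\item $\eta\in Z_0$;
\item $\int_L\varphi\wedge\bar\eta=0$ for every $\varphi\in A^n$.
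\end{enumerate}
Further, $\sigma r$ induces an injection of $G$-modules $Z/Z_0\to C$.
\end{lemma}
\begin{proof}
If $r(\eta)=0$, then $\eta$ is a closed section of $\Omega^\bullet_X(\log E)(-E)$. This complex resolves the extension by zero of $\C_U$, so the class of $\eta$ comes from $H^{n-1}(X,E;\C)=0$. Thus (1) implies (2), and (2) implies (3) by Stokes' theorem.

For $\varphi\in H^0(X,K_X+E_i)$, the form $\varphi\wedge\bar\eta$ is closed on $X-E_i$, where $L$ is homologous to a thin tube around $E_i$. Shrinking the tubes and summing over $i$ gives
$$\int_L\sigma r(\eta)\wedge\bar\eta=2\pi\sqrt{-1}\,\sum_i\int_{E_i}\eta\wedge\bar\eta .$$
The right side is a non-zero constant times the sum of the squared $L^2$ norms of the forms $\eta|_{E_i}$. Hence (3) implies (1). If $\sigma r(\eta)$ is exact, the left side vanishes, which proves the last assertion.
\end{proof}

Let $D=D(W)$ be the cokernel of $Z/Z_0\to C$. Its definition does not involve a smoothing.

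\begin{lemma}\label{lift}
One has $Z_f\subset Z_0$.
\end{lemma}
\begin{proof}
Suppose $\eta$ has a closed lift $\eta'\in\cA^{n-1}$. Any $\varphi\in A^n$ has a lift $\varphi'\in\cA^n$. The form $\varphi'\wedge\overline{\eta'}$ is closed on each smooth fibre of $f$, so its integral over the boundary of that fibre is $0$. Letting $t\to 0$ gives condition (3) of Lemma \ref{res}.
\end{proof}

\begin{proposition}\label{ring}
The modules $D$ and $Z_0/Z_f$ are finite dimensional, and there is an isomorphism of $G$-modules
$$H^n(M;\C)\oplus Z_0/Z_f\ \cong\ Q\oplus D.$$
\end{proposition}
\begin{proof}
Let $\mathcal H=\cA^n/d\cA^{n-1}$. We use the coherence theorem for the relative de Rham complex of a smoothing of an isolated singularity (\cite{BG}; see also \cite{vS}). It says that the $n$th cohomology of the stalk complex is the stalk at $0$ of a coherent sheaf on the disc, whose fibre at $t\neq 0$ is naturally $H^n(f^{-1}(t);\C)$. Replacing K\"ahler forms by their reflexive hulls changes the complex only by finite dimensional spaces. So $\mathcal H$ is finitely generated over $\C\{t\}$, and the rank of each isotypic part is the dimension of the same part of $H^n(M;\C)$. In the representation ring of $G$, therefore,
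$$[H^n(M;\C)]=[\mathcal H/t\mathcal H]-[\Ker(t:\mathcal H\to\mathcal H)].$$
Let $Z'$ and $C'$ be the kernel and cokernel of $d:\cA^{n-1}/t\cA^{n-1}\to A^n$. The snake lemma gives two exact sequences
$$0\to Z'/Z_f\to\mathcal H\xrightarrow{\,t\,}\mathcal H\to C'\to 0,$$
$$0\to Z/Z'\to Q\to C'\to C\to 0.$$
Thus $C$ and $Z/Z_f$ are finite dimensional, and
$$[H^n(M;\C)]=[C']-[Z'/Z_f]=[Q]+[C]-[Z/Z_f].$$
By the two Lemmas, $[C]-[Z/Z_f]=[D]-[Z_0/Z_f]$.
\end{proof}

\begin{corollary}\label{formula}
For a $\Q$-Gorenstein smoothing of $V=W/G$, one has
$$\mu_\kappa-\tau+\alpha=\dim D(W)^\kappa .$$
This number $\delta(V)$ is non-negative and depends only on $(V,0)$.
\end{corollary}
\begin{proof}
By Greuel and Looijenga \cite{GL}, $\tau$ is the length of the cokernel of $\Theta_{\cV/\C}\to\Theta_V$. As $G$ acts freely off $0$, these two modules are the invariants of $\Theta_{\cW/\C}$ and $\Theta_W$. So $\tau=\dim Q^\kappa$ by \eqref{Q}. Likewise, $\alpha=\dim(Z_0/Z_f)^\kappa$ by definition. Now take $\kappa$-parts in the Proposition.

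The spaces $C^\kappa$ and $(Z/Z_0)^\kappa$ are unchanged if $W$ is replaced by $W/\Ker\kappa$. This is the index one cover of $V$, which $V$ determines.
\end{proof}

To estimate $\alpha$, put
$$\alpha_q=\dim\Coker\bigl(H^q(\cV-\{0\},\wedge^{q+2}\Theta_{\cV/\C})\to H^q(V-\{0\},\wedge^{q+2}\Theta_V)\bigr).$$
Thus $\alpha_0$ counts the bivector fields which do not lift.

\begin{proposition}\label{bound}\leavevmode
\begin{enumerate}
\item If $H^{q+1}(\cU,\Omega_f^{n-2-q})=0$ for $0\leq q\leq n-3$, then $Z_f=Z_0$.
\item For a $\Q$-Gorenstein smoothing, $\alpha\leq\alpha_0+\dots+\alpha_{n-3}$. In particular $\alpha=0$ if $n=2$, and $\mu_\kappa-\tau+\alpha_0\geq 0$ if $n=3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K$ be the truncated complex $\OO_{\cU}\to\dots\to\Omega_f^{n-2}$, and let $K_0=K/tK$ be its restriction to $U$. The sequence
$$0\to\Omega_U^{\geq n-1}\to\Omega_U^\bullet\to K_0\to 0$$
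gives a map $\mathbb H^{n-2}(U,K_0)\to Z$ with image $Z_0$. The corresponding sequence on $\cU$ shows that classes coming from $\mathbb H^{n-2}(\cU,K)$ are sent into $Z_f$. Hence $Z_0/Z_f$ is a quotient of the kernel of $t$ on $\mathbb H^{n-1}(\cU,K)$.

This last module is filtered by subquotients of the $H^{q+1}(\cU,\Omega_f^{n-2-q})$, for $0\leq q\leq n-2$. These have finite length, since $1\leq q+1\leq\dim\cW-2$. The one with $q=n-2$ vanishes, since $\cW$ is Cohen--Macaulay. This proves (1).

On $\C\{t\}$-modules of finite length, $\dim\Ker t=\dim\Coker t$ is subadditive and does not increase on passing to a subquotient. As $\Omega_f^{n-2-q}\cong\wedge^{q+2}\Theta_{\cW/\C}\otimes\kappa$ on $\cU$, its value on $H^{q+1}(\cU,\Omega_f^{n-2-q})^\kappa$ is $\alpha_q$. This proves (2).
\end{proof}

\begin{remark}\label{auto}
As in \cite{wahl}, call $V$ $\Q$-Gorenstein if some reflexive power $\omega_V^{[r]}$, $r>0$, is free and all $\omega_V^{[i]}$ are Cohen--Macaulay. It is standard that for $n\geq 3$ every smoothing of such a $V$ is $\Q$-Gorenstein. Indeed $H^1(V-\{0\},\omega_V^{[i]})=0$, so $t$ is surjective on the finite length module $H^1(\cV-\{0\},\omega_{\cV/\C}^{[i]})$, which therefore vanishes. Thus $\omega_{\cV/\C}^{[i]}$ restricts to $\omega_V^{[i]}$ for all $i$. So $\omega_{\cV/\C}^{[r]}$ is free, and the index one cover of $\cV$ smooths that of $V$.
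\end{remark}

\section{The quasi-homogeneous case}

A $\C^*$-action on a germ is \emph{good} if its weights on $\m/\m^2$ are all positive or all negative. Quasi-homogeneity means that a good action exists. We use the following theorem of Hauser and M\"uller \cite{HM}. For an isolated singularity $(W,0)$, the image $\Gamma_1$ of $\operatorname{Aut}(W,0)$ in $\mathrm{GL}(\m/\m^2)$ is an algebraic group. There is a reductive subgroup $\Gamma\subset\operatorname{Aut}(W,0)$ which maps isomorphically onto a Levi subgroup of $\Gamma_1$. It contains a conjugate of every reductive subgroup, and it acts linearly in suitable coordinates on a minimal embedding.

\begin{lemma}\label{cover}
If $G$ acts freely on $U$, then $W/G$ is quasi-homogeneous if and only if $W$ is.
\end{lemma}
\begin{proof}
This is well known. If $W/G$ is a weighted cone, the covering $U\to U/G$ extends over the whole punctured cone. The action, composed with $\lambda\mapsto\lambda^{|G|}$, lifts to the covering and extends by normality to a good action on $W$.

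Conversely, suppose $W$ is quasi-homogeneous. We may assume $G\subset\Gamma$. A maximal torus $T$ of $\Gamma$ contains a one-parameter subgroup with positive weights. The product of its finitely many conjugates under the normalizer $N(T)$ again has positive weights. It is fixed by $N(T)$, so it is central in $\Gamma^0$, and then in $\Gamma=\Gamma^0N(T)$. Hence it descends to $W/G$.
\end{proof}

\begin{theorem}\label{qh}
If $W$ is quasi-homogeneous, then $D(W)=0$. Hence every $\Q$-Gorenstein smoothing of a quasi-homogeneous singularity has
$$\tau=\mu_\kappa+\alpha .$$
\end{theorem}
\begin{proof}
Let $\epsilon$ be the Euler field. An $n$-form $\varphi$ of weight $k$ satisfies $d\iota_\epsilon\varphi=k\varphi$. Dividing the terms of a power series by non-zero integers preserves convergence. So $C$ is spanned by the finite dimensional space $A^n_0$ of forms of weight $0$.

For $0\neq\varphi\in A^n_0$, the form $\eta=\iota_\epsilon\varphi$ is closed, and $\varphi\wedge\bar\eta=\pm\iota_{\bar\epsilon}(\varphi\wedge\bar\varphi)$. Cut out $L$ by a sphere in weighted homogeneous coordinates. The imaginary part of $\bar\epsilon$ is tangent to $L$, and the real part is everywhere transverse to it. Up to a constant, $\varphi\wedge\bar\varphi$ is a non-negative form of top degree, positive at almost every point of $L$. Thus $\int_L\varphi\wedge\bar\eta\neq 0$, and $\eta\notin Z_0$. It follows that
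$$\dim C\leq\dim A_0^n\leq\dim Z/Z_0,$$
so the injection of Lemma \ref{res} is onto. The second assertion follows from Lemma \ref{cover} and Corollary \ref{formula}.
\end{proof}

\section{Singularities with $\delta=0$}

The class of $\omega$ in $D$ lies in $D^\kappa$. So part (3) of the Main Theorem follows from Lemma \ref{cover} and the next result.

\begin{theorem}\label{converse}
Suppose the class of $\omega$ in $D(W)$ is zero. Then $W$ has a non-trivial $\C^*$-action. If $W$ is a complete intersection, or is not rational, then it is quasi-homogeneous.
\end{theorem}

The proof takes four Lemmas. A vector field $\xi$ on $W$ vanishes at the singular point, so it acts on $\m/\m^2$; call it \emph{nilpotent} if this action is. Its divergence is defined by $L_\xi\omega=d\iota_\xi\omega=(\operatorname{div}\xi)\,\omega$. The value $\operatorname{div}\xi(0)$ does not depend on the generator $\omega$.

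\begin{lemma}\label{nonnil}
If the class of $\omega$ in $D$ is zero, then $W$ has a non-nilpotent vector field $\xi$. If moreover $W$ is rational, one can take $\operatorname{div}\xi(0)\neq 0$.
\end{lemma}
\begin{proof}
Write $\omega=d\theta+\varphi$, with $\theta\in A^{n-1}$ and $\varphi=\sigma r(\eta)$ for some $\eta\in Z$. One of the two terms generates $A^n$.

Suppose $d\theta$ does. Then $\theta=\iota_\xi\omega$ with $\operatorname{div}\xi(0)\neq 0$, and this number is the only eigenvalue of $L_\xi$ on $A^n/\m^kA^n$. Let $\Omega$ be the module of K\"ahler $n$-forms. The graded pieces of $\Omega/\m^k\Omega$ are quotients of the spaces $\operatorname{Sym}^j(\m/\m^2)\otimes\wedge^n(\m/\m^2)$. If $\xi$ were nilpotent, $L_\xi$ would thus be nilpotent on $\Omega/\m^k\Omega$. But the natural map $\Omega/\m^k\Omega\to A^n/\m^kA^n$ commutes with $L_\xi$, and is non-zero for large $k$. So $\xi$ is not nilpotent.

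Suppose $\varphi$ generates. Then $r(\eta)\neq 0$, so $\varphi$ has a non-zero residue along some $E_i$; in particular $W$ is not rational. Define $\xi$ by $\eta=\iota_\xi\varphi$. Near a general point of $E_i=\{x=0\}$, the form $\varphi$ is a unit times $dx/x\wedge dy_1\wedge\dots\wedge dy_{n-1}$. As $\eta$ is holomorphic on $X$, we get
$$\xi=x\Bigl(a\,\partial/\partial x+\sum b_j\,\partial/\partial y_j\Bigr)$$
with $a$ and the $b_j$ holomorphic. Since $\eta|_{E_i}=\Res_{E_i}\varphi$, one has $a=1$ on $E_i$. Let $v>0$ be the least order of vanishing along $E_i$ of an element of $\m$. The quotient of $\m$ by the functions of order greater than $v$ is a non-zero quotient of $\m/\m^2$, and $\xi$ acts on it as multiplication by $v$.
\end{proof}

In the next three Lemmas, $\C^*$ acts non-trivially and diagonally on a minimal embedding $W\subset\C^N$, the coordinate $x_i$ having weight $w_i$. Let $F_{>0}$ be the linear subspace on which only the coordinates of positive weight may be non-zero, and define $F_{\leq0}$ and $F_b$ similarly. For results related to Lemmas \ref{rat} and \ref{hyp}, see \cite{FZ} and \cite{SW} respectively.

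\begin{lemma}\label{meet}
If some $w_i>0$, then the germ $W\cap F_{>0}$ has positive dimension. If some $w_i\leq 0$, the same holds for $W\cap F_{\leq 0}$.
\end{lemma}
\begin{proof}
If $W\cap F_{>0}=\{0\}$, then finitely many monomials generate $\widehat\OO_W$ as a module over the power series in the coordinates of weight $\leq 0$. So the weights occurring in $\widehat\OO_W$ are bounded above. In the same way, if $W\cap F_{\leq0}=\{0\}$, the homogeneous elements of weight $\leq 0$ span a finite dimensional space. In each case the powers of $x_i$ give a contradiction, since they are linearly independent.
\end{proof}

\begin{lemma}\label{rat}
If the action is not good, then $W$ is rational.
\end{lemma}
\begin{proof}
Choose the generator $\omega$ homogeneous, of weight $e$. After possibly inverting the action, we claim that either
\begin{enumerate}
\item[(a)] $e>0$ and some $w_i$ is positive, or
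\item[(b)] $e=0$ and the $w_i$ take both signs.
\end{enumerate}
This is clear if both signs occur. Otherwise we may assume all $w_i\geq 0$, and then some $w_i=0$. Lemma \ref{meet} gives a fixed point in $U$. The weights on the cotangent space there are non-negative with sum $e$. They are not all zero, as the action is non-trivial. So (a) holds.

It suffices to show that $W$ has finite volume near $0$ for the measure $|\omega|^2$, for then $\omega$ extends holomorphically to $X$. Let $\phi$ be the action of $2\in\C^*$, which multiplies volumes by $4^e$. Let $B$ be an open polydisc of small radius $\rho$. The set $K=W\cap(\overline{\phi(B)}-B)$ is compact in $U$. A point of $W\cap B$ at which a coordinate of positive weight is non-zero leaves $B$ under iteration of $\phi$, and on first leaving it lands in $K$. Putting $K_k=K\cap\phi^k(B)$, we get
$$\vol(W\cap B)\leq\sum_{k\geq 1}4^{-ek}\vol(K_k).$$
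In case (a) the sum is finite. In case (b), a coordinate $y$ of negative weight satisfies $|y|\leq 2^{-k}\rho$ on $K_k$. So the sum is at most $\int_K\log_2^+(\rho/|y|)\,|\omega|^2$, which is finite because $\log|y|$ is locally integrable on $U$.
\end{proof}

\begin{lemma}\label{hyp}
If the action is not good and $W$ is a complete intersection, then $W$ is a hypersurface.
\end{lemma}
\begin{proof}
Choose a minimal set of homogeneous equations $g_1,\dots,g_k$, of order at least $2$ and of weights $d_j$. Their Jacobian matrix has rank $k$ on $U$. Its entry $\partial g_j/\partial x_i$ vanishes at $0$ and has weight $d_j-w_i$. We may assume $b=\max w_i>0$ and $c=\min w_i\leq 0$. Fix $j$.

At a non-zero point of $W\cap F_{\leq 0}$, some $\partial g_j/\partial x_i$ is non-zero, so $d_j\leq b$. In particular $d_j<2b$, and $g_j$ vanishes on $F_b$. This holds for all $j$, so $F_b\subset W$. The same reasoning at a non-zero point of $F_b$ gives $d_j-w_i\geq b$ for some $i$, so $d_j\geq b+c>c$. Hence $F_c\subset W$. At a non-zero point of $F_c$ we find $d_j-w_i\leq c$ for some $i$. Therefore $d_j=b+c$ for all $j$.

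Put $p=\dim F_b$ and $q=\dim F_c$. Along $F_b$, only the $q$ columns of the Jacobian matrix with $w_i=c$ can be non-zero. They form a $k\times q$ matrix whose maximal minors vanish together exactly at the origin of $F_b$. The bound on the height of a determinantal ideal gives $p\leq q-k+1$. Along $F_c$, only the $p$ columns with $w_i=b$ can be non-zero, so $q\leq p-k+1$. Adding, $k\leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The flow of the field $\xi$ of Lemma \ref{nonnil} shows that $\Gamma_1^0$ is not unipotent. So $\Gamma$ contains a copy of $\C^*$. By Lemmas \ref{rat} and \ref{hyp}, the only case left is a rational hypersurface $\{g=0\}\subset\C^{n+1}$, and there we may assume $\operatorname{div}\xi(0)\neq 0$.

Suppose $W$ is not quasi-homogeneous. By Saito's theorem \cite{saito}, no equation of $W$ lies in its own Jacobian ideal. Extend $\xi$ to $\C^{n+1}$ and write $\xi(g)=hg$; then $h(0)=0$. Now $\operatorname{div}\xi(0)$ is the trace of $\xi$ on $\m/\m^2$ minus $h(0)$, so this trace is non-zero. Thus the determinant is non-trivial on $\Gamma_1^0$, hence on some one-parameter subgroup of $\Gamma$. The generator $\zeta$ of that subgroup is a linear field with non-zero trace. Choose $g$ to be an eigenfunction of $\zeta$; again by Saito's theorem, $\zeta(g)=0$. The partial derivatives of $g$ form a regular sequence, so
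$$\zeta=\sum_{i<j} a_{ij}\Bigl(\frac{\partial g}{\partial x_i}\frac{\partial}{\partial x_j}-\frac{\partial g}{\partial x_j}\frac{\partial}{\partial x_i}\Bigr)$$
for some functions $a_{ij}$. Such a field has trace zero, a contradiction.
\end{proof}

\section{Quotients of complete intersections}

When $\cW=\C^{n+1}$, the proof of Theorem \ref{old} rests on Wall's description of the $G$-module $H^n(M;\C)$ by the Jacobian algebra \cite{wall}. For complete intersections the following takes its place.

\begin{theorem}\label{rep}
Let $f:(\cW,0)\to(\C,0)$ be a smoothing of an isolated complete intersection singularity $(W,0)$ of dimension $n\geq2$. Let $G$ be any finite group acting on $\cW$ and fixing $f$. Then
$$H^n(M;\C)\cong(T^1_W\otimes\kappa)\oplus D$$
as $G$-modules. If $W$ is quasi-homogeneous, then $D=0$. Otherwise $D$ contains $\kappa$.
\end{theorem}
\begin{proof}
Write $\cW$ as a complete intersection of codimension $k$ in $\C^N\times\C$, with $f$ the last coordinate. On $\cU$ there is an exact sequence of bundles
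$$0\to\OO^k\to\OO^N\to\Omega^1_f\to0.$$
So $\Omega^p_f$ has a resolution of length $p$ by the trivial bundles $\operatorname{Sym}^i\OO^k\otimes\wedge^{p-i}\OO^N$. As $H^i(\cU,\OO)=0$ for $1\leq i\leq n-1$, it follows that $H^q(\cU,\Omega_f^p)=0$ when $q\geq 1$ and $p+q\leq n-1$. Proposition \ref{bound} gives $Z_f=Z_0$.

The module $\Omega^1_{\cW/\C}$ has projective dimension at most one, and $T^1_f=\operatorname{Ext}^1(\Omega^1_{\cW/\C},\OO_{\cW})$ has finite length. There is thus an equivariant exact sequence
$$\Theta_{\cW/\C}\to\Theta_W\to T^1_f\xrightarrow{\,t\,}T^1_f\to T^1_W\to 0.$$
Comparing characters and using \eqref{Q}, we get $Q\cong T^1_W\otimes\kappa$. Now apply Proposition \ref{ring} and Theorems \ref{qh} and \ref{converse}.
\end{proof}

\begin{theorem}\label{ci}
Consider a $\Q$-Gorenstein smoothing of $(V,0)$, of dimension $n\geq 2$, whose cover is a complete intersection.
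\begin{enumerate}
\item If $(V,0)$ is Gorenstein, then $\mu\geq\tau$.
\item If $(V,0)$ is not Gorenstein, then $\mu\geq\tau-(-1)^n$.
\end{enumerate}
In each case, equality holds if and only if $(V,0)$ is quasi-homogeneous.
\end{theorem}
\begin{proof}
We have just seen that $\alpha=0$. By the Main Theorem, $\mu_\kappa\geq\tau$, with equality exactly when $V$ is quasi-homogeneous. Also $V$ is Gorenstein exactly when $\kappa$ is trivial, and then $\mu_\kappa=\mu$.

For $\kappa$ non-trivial, we count as in \cite{wahl}. By Hamm \cite{hamm}, $M$ has the homotopy type of a bouquet of $n$-spheres. A triangulation of $M/G$ lifts to one of $M$ whose cochain groups are free $G$-modules. So $\kappa$ and the trivial character have the same multiplicity in $[H^0(M)]+(-1)^n[H^n(M)]$. This says $(-1)^n\mu_\kappa=1+(-1)^n\mu$, that is, $\mu_\kappa=\mu+(-1)^n$.
\end{proof}

\begin{example}\label{sign}
Let $W\subset\C^5$ be cut out by two general quadrics, with $G=\{\pm1\}$. Here $T^1_W$ has dimensions $2,5,2$ in degrees $-2,-1,0$, so $\tau=4$. From $b_3(M)=9$ one gets $\mu=5=\tau+1$. Similarly, the Fermat cubic in $\C^4$ modulo the cube roots of unity has $\mu=6$ and $\tau=5$.
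\end{example}

\section{Covers which are not complete intersections}

Both examples of this section have $G$ trivial. The first shows that $\alpha$ cannot be dropped, or replaced by a constant, in any dimension above two.

\begin{theorem}\label{large}
For all $n\geq 3$ and $m\geq 4$, there is a quasi-homogeneous isolated Gorenstein singularity of dimension $n$ with a smoothing for which $\tau-\mu\geq m-3$.
\end{theorem}

We use algebraic sheaves on affine cones. This does not change $Q$, since reflexive hulls commute with analytification.

\begin{lemma}\label{cut}
Let $\cW$ be a positively graded Gorenstein cone of dimension $n+1\geq 4$, smooth off the vertex. Let $f$ be a general homogeneous function of sufficiently large and divisible degree $e$. Then $f$ is a smoothing of $W=\{f=0\}$, and $\tau-\mu$ is at least the rank of
$$d:H^1(\cU,\Omega_{\cU}^{n-2})\to H^1(\cU,\Omega_{\cU}^{n-1}).$$
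\end{lemma}
\begin{proof}
By Bertini's theorem and Euler's identity, $f$ is a submersion on $\cU$. The spaces $H^q(\cU,\Omega^p_{\cU})$ with $1\leq q\leq n-1$ are finite dimensional. Suppose their weights lie in $[-b,b]$, and take $e>2b$. Consider the sequences
$$0\to\Omega_f^{p-1}\xrightarrow{df\wedge}\Omega_{\cU}^p\to\Omega_f^p\to 0,$$
where the first map raises weights by $e$. Induction on $p$ shows that $H^q(\cU,\Omega^p_f)$ has no weight below $-b$ when $q\geq 1$ and $p+q\leq n-1$. So $df\wedge$ is zero on $H^1(\cU,\Omega_f^{n-2})$, and
\begin{equation}\label{inj}
H^1(\cU,\Omega_{\cU}^{n-1})\to H^1(\cU,\Omega_f^{n-1})\quad\text{is injective.}
\end{equation}

Next, the sequence of complexes $0\to\Omega_f^\bullet\xrightarrow{f}\Omega_f^\bullet\to\Omega_U^\bullet\to0$ gives maps $\partial:A^p\to H^1(\cU,\Omega^p_f)$ which commute with $d$. For $p=n-1$, the map $\partial$ embeds $Q$. Any $c\in H^1(\cU,\Omega_{\cU}^{n-2})$ is killed by $f$, for reasons of weight. So its image in $H^1(\cU,\Omega_f^{n-2})$ is $\partial\beta$ for some $\beta\in A^{n-2}$. Then $d\beta\in Z_0$, and $\partial(d\beta)$ is the image of $dc$ under \eqref{inj}. Thus the image of $Z_0/Z_f$ in $Q$ has dimension at least the rank of $d$. Finally, $\tau-\mu=\dim Z_0/Z_f$ by Theorem \ref{qh}.
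\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Consider the threefold
$$Y=\{xy=z^{m(n-2)}+w^m\}\subset\C^4,$$
where $x,y,z,w$ have weights $1,\ m(n-2)-1,\ 1,\ n-2$. Its volume form $\omega_Y$ has weight $n-1>0$, so its isolated singularity is rational. Put $Y'=Y-\{0\}$. Give $\C^{n-1}$ coordinates $u_i$ of weight $1$, and let $\epsilon$ and $\epsilon'$ be the Euler fields of $Y$ and $\C^{n-1}$. Define
$$\cW=\operatorname{Spec}\bigoplus_{k\geq0}\C[Y]_k\otimes\C[u]_k .$$
This is the quotient of $Y\times\C^{n-1}$ by the $\C^*$-action with generator $\epsilon-\epsilon'$. It has dimension $n+1$. By Boutot \cite{boutot} it has rational singularities, so it is Cohen--Macaulay. The map $Y'\times(\C^{n-1}-\{0\})\to\cU$ is a principal $\C^*$-bundle, so $\cU$ is smooth. The form $\omega_Y\wedge du_1\wedge\dots\wedge du_{n-1}$ is invariant, and its contraction with $\epsilon-\epsilon'$ descends to a volume form on $\cU$. Hence $\cW$ is Gorenstein.

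As $Y$ has depth $3$, one has $T^1_Y\cong H^1(Y',\Theta)$ \cite{sch}. The monomials $z^{i(n-2)}w^{m-i}$, for $2\leq i\leq m-2$, give $m-3$ independent elements of degree $0$ in $T^1_Y$. So the part $H$ of weight $n-1$ in $H^1(Y',\Omega^2)$ has dimension at least $m-3$. For $a\in H$ we have $da\in H^1(Y',\Omega^3)=0$, and Cartan's formula gives $d\iota_\epsilon a=(n-1)a$.

Let $\gamma=u_1\,\iota_{\epsilon'}(du_1\wedge\dots\wedge du_{n-2})$, a non-zero $(n-3)$-form of weight $n-1$. Represent $a$ by a homogeneous \v Cech cocycle on an invariant affine covering of $Y'$. The cocycle $\iota_\epsilon a\wedge\gamma$ is invariant under $\epsilon-\epsilon'$ and is killed by contraction with it. So it descends to a class $c(a)\in H^1(\cU,\Omega_{\cU}^{n-2})$. The pull-back of $dc(a)$ to the product has K\"unneth component $(n-1)\,a\otimes\gamma$ in
$$H^1(Y',\Omega^2)\otimes H^0(\C^{n-1}-\{0\},\Omega^{n-3}).$$
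Thus the $dc(a)$ span a space of dimension at least $m-3$, and Lemma \ref{cut} applies.
\end{proof}

The second example shows that some hypothesis is needed in part (3) of the Main Theorem.

\begin{theorem}\label{spinor}
There is a smoothable isolated Gorenstein singularity $(W,0)\subset(\C^{15},0)$ of dimension $10$ which is not quasi-homogeneous, although $\mu-\tau+\alpha=0$ for all its smoothings.
\end{theorem}

Let $\Sigma\subset\C\oplus\wedge^2\C^5\oplus\wedge^4\C^5$ be the cone over the ten-dimensional spinor variety (see \cite{mukai}). Write its points as $(s,x,y)$, with $x$ a skew $5\times5$ matrix and $y$ a vector of length $5$. Its ideal is generated by the ten quadrics
$$sy-\Pf(x),\qquad xy,$$
where $\Pf(x)$ is the vector of signed $4\times 4$ Pfaffians. The cone is smooth off the vertex and Gorenstein, with a volume form of degree $8$. Where $s\neq0$, the functions $s,x$ are coordinates, so this form is $s^{-3}ds\wedge dx$ up to a constant.

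Skew forms of rank at most $2$ on $\C^5$ have codimension $3$. So we may choose linear functions $\ell_1,\ell_2,\ell_3$ of $x$ all of whose non-trivial combinations have rank $4$. Let $g_i=p_i+q_i\in\C[z_1,z_2]$ for $i=1,2$, with $p_i$ and $q_i$ general forms of degrees $6$ and $7$. Define
$$W=\{\ell_1=g_1(z),\ \ \ell_2=g_2(z),\ \ \ell_3=0\}\subset(\Sigma\times\C^2,0).$$
The Theorem follows from Corollary \ref{formula} and the next three Lemmas.

\begin{lemma}
$(W,0)$ is a smoothable isolated Gorenstein singularity of dimension $10$.
\end{lemma}
\begin{proof}
We claim that $(\ell_1,\ell_2,\ell_3)$ is a submersion on $\Sigma-\{0\}$. Suppose a non-trivial combination $\ell$ vanishes on the tangent space at $(s,x,y)$. Clearly $s=0$. If $x\neq0$, then $x$ has rank $2$, say $x=e_1\wedge e_2$. As $\mathrm{GL}_5$ acts on $\Sigma$, the form $\ell$ vanishes on all $e_1\wedge e_j$ and $e_2\wedge e_j$. If $x=0$, we may assume $y=e_1\wedge\dots\wedge e_4$. Then $\Sigma$ contains $(s',x',y)$ for every $x'\in\wedge^2\langle e_1,\dots,e_4\rangle$, where $s'$ is the Pfaffian of $x'$. So $\ell$ vanishes on all such $x'$. In both cases $\ell$ has rank at most $2$, which proves the claim.

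Near $0$, the only point of $W$ over the vertex of $\Sigma$ is the origin, since $p_1$ and $p_2$ are coprime. So $W$ is smooth of dimension $10$ off the origin, its three equations form a regular sequence on $\Sigma\times\C^2$, and it is Gorenstein. Replacing the last equation by $\ell_3=t$ gives a smoothing.
\end{proof}

Complete the $\ell_i$ to a basis of linear functions of $x$ by $v=(v_1,\dots,v_7)$. Eliminating the $\ell_i$ embeds $W$ minimally in $\C^{15}$, with coordinates $s,v,y,z$, and makes $\Pf(x)$ a function of $v$ and $z$.

\begin{lemma}
One has $A^{10}=dA^9$, so $D(W)=0$.
\end{lemma}
\begin{proof}
On the dense open set $s\neq0$ of $W$, the functions $s,v,z$ are coordinates and $\omega=s^{-3}ds\wedge dv\wedge dz$. The holomorphic fields
$$\xi=s\frac{\partial}{\partial s}-\sum y_i\frac{\partial}{\partial y_i},\qquad
\zeta=s\frac{\partial}{\partial v_1}+\sum\frac{\partial\Pf_i}{\partial v_1}\frac{\partial}{\partial y_i}$$
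annihilate $sy-\Pf(x)$, so they are tangent to $W$. In the coordinates $s,v,z$ they are $s\,\partial/\partial s$ and $s\,\partial/\partial v_1$. Hence $L_\xi\omega=-2\omega$ and $L_\zeta\omega=0$.

If $\xi(h)=kh$, then $d(h\,\iota_\xi\omega)=(k-2)h\omega$. So it suffices to show that $h\omega$ is exact when $k=2$. Such an $h$ is $s^2$ times a convergent series in $sy$, $v$ and $z$. Since $sy=\Pf(x)$, we may write $h=s^2\,\partial F/\partial v_1$ for some $F\in\C\{v,z\}$. Then $h\omega=d(sF\,\iota_\zeta\omega)$.
\end{proof}

\begin{lemma}
$(W,0)$ is not quasi-homogeneous.
\end{lemma}
\begin{proof}
The ten quadrics of $\Sigma$ are linearly independent and satisfy
$$x\,(sy-\Pf(x))=s\,(xy),\qquad y^T(xy)=0.$$
So the entries of their relation matrix generate the ideal $(s,x,y)$. As $W$ is cut out of $\Sigma\times\C^2$ by a regular sequence, the ideal $J$ of $W\subset\C^{15}$ is presented by the pull-back of that matrix. Hence $(s,v,y,g_1,g_2)$ is a Fitting ideal of the module $J$. If $W$ were quasi-homogeneous, a good action on $(\C^{15},0)$ would preserve $J$ and this ideal. Then $\C\{z\}/(g_1,g_2)$ would be positively graded, and $(g_1,g_2)$ would be weighted homogeneous in some coordinates $z'_1,z'_2$.

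The linear part of the grading preserves the pencil $\langle p_1,p_2\rangle$ of initial forms. This pencil has finite stabilizer in $\mathrm{PGL}_2$, since its Jacobian has ten distinct roots. So the two weights are equal. After a linear change, $z'=z+\theta(z)+\cdots$ with $\theta$ a quadratic vector field, and the ideal is $(p_1(z'),p_2(z'))$. Comparing terms of degree $7$ gives
$$q_i=\theta(p_i)+l_{i1}p_1+l_{i2}p_2\qquad(i=1,2),$$
with linear forms $l_{ij}$. Such pairs $(q_1,q_2)$ form a space of dimension at most $6+8=14$. All pairs of forms of degree $7$ form a space of dimension $16$, so this contradicts the generality of the $q_i$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{boutot} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.
\bibitem{BG} R.-O. Buchweitz and G.-M. Greuel, \emph{The Milnor number and deformations of complex curve singularities}, Invent. Math. 58 (1980), 241--281.
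\bibitem{FZ} H. Flenner and M. Zaidenberg, \emph{Log-canonical forms and log canonical singularities}, Math. Nachr. 254/255 (2003), 107--125.
\bibitem{greuel} G.-M. Greuel, \emph{Dualit\"at in der lokalen Kohomologie isolierter Singularit\"aten}, Math. Ann. 250 (1980), 157--173.
\bibitem{GL} G.-M. Greuel and E. Looijenga, \emph{The dimension of smoothing components}, Duke Math. J. 52 (1985), 263--272.
\bibitem{hamm} H. Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. 191 (1971), 235--252.
\bibitem{HM} H. Hauser and G. M\"uller, \emph{Algebraic singularities have maximal reductive automorphism groups}, Nagoya Math. J. 113 (1989), 181--186.
\bibitem{LS} E. Looijenga and J. Steenbrink, \emph{Milnor number and Tjurina number of complete intersections}, Math. Ann. 271 (1985), 121--124.
\bibitem{mukai} S. Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. 117 (1995), 1627--1644.
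\bibitem{PS} H. Park and D. Shin, \emph{Positivity of Wahl defects and specialization of reflexive powers of the canonical sheaf}, arXiv:2610.21092.
\bibitem{saito} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.
\bibitem{SW} G. Scheja and H. Wiebe, \emph{\"Uber Derivationen in isolierten Singularit\"aten auf vollst\"andigen Durchschnitten}, Math. Ann. 225 (1977), 161--171.
\bibitem{sch} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. 14 (1971), 17--26.
\bibitem{vS} D. van Straten, \emph{On the Betti numbers of the Milnor fibre of a certain class of hypersurface singularities}, Lecture Notes in Math. 1273, Springer, 1987, 203--220.
\bibitem{SS} D. van Straten and J. Steenbrink, \emph{Extendability of holomorphic differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg 55 (1985), 97--110.
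\bibitem{vose} H. Vosegaard, \emph{A characterization of quasi-homogeneous complete intersection singularities}, J. Algebraic Geom. 11 (2002), 581--597.
\bibitem{w85} J. Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. 55 (1985), 269--288.
\bibitem{wahl} J. Wahl, \emph{Milnor and Tjurina numbers for smoothings of surface singularities}, Algebr. Geom. 2 (2015), 315--331; arXiv:1307.6491.
\bibitem{wall} C. T. C. Wall, \emph{A note on symmetry of singularities}, Bull. London Math. Soc. 12 (1980), 169--175.
\end{thebibliography}

\end{document}
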